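\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shuffling random walks]{Shuffling random walks on homogeneous spaces: a short proof of the Simmons--Weiss theorem}
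\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D. Simmons and B. Weiss that certain expanding random walks on a homogeneous space of a simple Lie group have a unique stationary measure and equidistribute from every starting point. We let the symmetric group permute the most recent steps of the walk, and show that the ergodic components of this action are invariant under unipotent flows. Escape of mass is excluded by compactifying the space with Haar measures of closed subgroups. The proof uses no leafwise measures, suspension flows, Margulis functions or reduction theory. We also recover the fact that almost every point of an irreducible self-similar fractal is of generic type.
\end{abstract}
\maketitle

\section{Overview}

Our aim is to give a short proof of the main theorem of Simmons and Weiss \cite[Theorem~2.1]{SW}, and of its principal Diophantine consequence. We start with two special cases. The general statements, and the definitions, are in \S\ref{sec:main} and \S\ref{sec:IFS}.

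\begin{thm}[Simmons--Weiss]\label{thm:walk}
Let $\mu$ be a probability measure on $\SL_{d+1}(\R)$ whose support consists of finitely many matrices
\[
h_i=\begin{bmatrix} c_iO_i&\mathbf y_i\\ 0&c_i^{-d}\end{bmatrix},
\qquad c_i>1,\quad O_i\in\SO_d(\R),\quad \mathbf y_i\in\R^d,
\]
where $\mathbf y_1=0$ and the $\mathbf y_i$ span $\R^d$. From every starting point in $\SL_{d+1}(\R)/\SL_{d+1}(\Z)$, almost every trajectory of the $\mu$-walk is equidistributed for the Haar probability measure.
\end{thm}

The proof in \cite{SW} goes through the work of Benoist and Quint \cite{BQ} and lists the changes that are needed. It therefore rests on a suspension of the shift, on leafwise measures and the exponential drift, on Margulis functions for the cusps \cite{EM} and for the diagonal, and finally on Ratner's measure classification. Prohaska and Sert \cite{PS} later deduced a more general theorem from \cite{EM} and the measure classification of Eskin and Lindenstrauss \cite{EL}, whose proof runs to about a hundred pages; see also \cite{PSS}. For walks like those of Theorem~\ref{thm:walk}, B\'enard, He and Zhang \cite{BHZ1,BHZ2} obtain effective equidistribution by bootstrapping dimension. On tori, Frisch and Vigdorovich \cite{FV} have a short proof of stiffness, which depends on the additive structure.

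Of these tools we keep only Ratner's theorem. The walks in question expand a fixed subspace $W$ of the Lie algebra by similarities, and \emph{the ratio of a product of similarities does not depend on the order of the factors}. So permuting the last $n$ steps of a stationary trajectory is a measure preserving action of a finite group, which commutes with translation along $W$ once rotations are recorded. We find two nearby trajectories which, after a suitable permutation, differ by almost exactly such a translation. Their ergodic components are close to each other and are unchanged by the permutation. In the limit we get an ergodic component which is invariant under the translation.

Two older ideas are present here. Comparing generic points which differ by an element of the centralizer goes back to Ratner (see \cite{Ratner}). Replacing the last steps of a walk by others with the same expansion, with control from Lusin's theorem and a reverse martingale, is the exponential drift of \cite{BQ}. What appears to be new is the use of permutations and their ergodic components, the Cauchy--Schwarz argument which supplies the two trajectories (Lemma~\ref{lem:pairs}), and the treatment of the cusps (\S\ref{sec:escape}). The first replaces the suspension and the leafwise measures, and the other two replace the two Margulis functions.

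The application which motivated \cite{SW} is the following.

\begin{thm}[Simmons--Weiss]\label{thm:fractal}
Let $\KK\subseteq\R^d$ be the attractor of finitely many contracting similarities which satisfy the open set condition and have no common invariant proper affine subspace. For the Hausdorff measure on $\KK$ of dimension $\dim_H\KK$, almost every point is of generic type, and in particular is not badly approximable.
\end{thm}

For the middle thirds set, the last assertion is due to Einsiedler, Fishman and Shapira \cite{EFS}. Our deduction of Theorem~\ref{thm:fractal} follows \cite{SW}, except that an averaging argument takes the place of their theorem on fiber bundles.

Part~\ref{part1} contains the proof of the main theorem (\S\S\ref{sec:products}--\ref{sec:escape}) and checks its hypotheses in the main example (\S\ref{sec:example}). Part~\ref{part2} contains the application. We do not revisit the results of \cite{SW} on doubling measures or M\"obius transformations. No result of \cite{SW}, \cite{BQ}, \cite{EL} or \cite{EM} is used in the proofs.

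\tableofcontents

\part{Random walks on homogeneous spaces}\label{part1}

\section{Main results -- Uniqueness and equidistribution}\label{sec:main}

Throughout, $G$ is a unimodular Lie group with finitely many components whose identity component $G^\circ$ is simple, $\Lambda$ is a lattice in $G$, and $m_X$ is the invariant probability measure on $X=G/\Lambda$. We write $V=\Lie(G)$, and $\rho_d$ for the action of $G$ on $V^{\wedge d}=\bigwedge^dV$. A vector of the form $v_1\wedge\dots\wedge v_d$ is called \emph{pure}.

Let $\mu$ be a probability measure on $G$ with compact support $E$, and let $\Gamma$ be the group generated by $E$. A measure $\nu$ on a $\Gamma$-space is \emph{stationary} if it equals $\mu*\nu=\int g_*\nu\dee\mu(g)$. Put $B=E^\N$ and $\beta=\mu^{\otimes\N}$, let $T$ be the shift on $B$, and write
\[
g_n(b)=b_n\cdots b_1\qquad(b\in B).
\]
We use two hypotheses.
\begin{itemize}
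\item[(H1)] There is an $\Ad(\Gamma)$-invariant subspace $W\subseteq V$, with an inner product, on which each $g\in\Gamma$ acts as a similarity of ratio $e^{\theta(g)}$, where $\int\theta\dee\mu>0$. There are linear maps $\pi_b:V\to W$, measurable in $b$, such that for each $v\neq0$, for $\beta$-a.e.\ $b$,
\[
\pi_bv\neq0\quad\text{and}\quad e^{-\theta(g_n(b))}\Ad(g_n(b))(v-\pi_bv)\to0 .
\]
\item[(H2)] If $0<d<\dim G$ and $p\in V^{\wedge d}$ is pure and nonzero, then $\liminf_n\frac1n\log\|\rho_d(g_n(b))p\|>0$ for $\beta$-a.e.\ $b$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Assume also that $\Gamma$ permutes the components of $X$ transitively, and that no finite index subgroup of $\Gamma$ lies in a conjugate of $\Lambda$. Then:
\begin{itemize}
\item[(i)] $m_X$ is the unique stationary probability measure on $X$;
\item[(ii)] for every $x\in X$ and $\beta$-a.e.\ $b$, we have $\frac1N\sum_{n<N}\delta_{g_n(b)x}\to m_X$.
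\end{itemize}
\end{thm}

The statement of \cite[Theorem~2.1]{SW} is the same, with other hypotheses in place of (H1) and (H2). To recall them, let $F_b^1\subseteq V$ be the Oseledec space of vectors whose exponential growth rate under $\Ad(g_n(b))$ is less than the top Lyapunov exponent. For $d>1$ let $F_b^d\subseteq V^{\wedge d}$ be the Oseledec space of vectors whose growth rate is at most $0$. Simmons and Weiss ask for nonzero proper subspaces $W^{\wedge d}\subseteq V^{\wedge d}$, $0<d<\dim G$, such that:
\begin{itemize}
\item[(I)] $W^{\wedge d}$ is $\Gamma$-invariant, and almost surely $W^{\wedge d}\cap F_b^d=\{0\}$ and $V=W^{\wedge1}\oplus F_b^1$;
\item[(II)] $\Gamma$ acts on $W^{\wedge1}$ by similarities, and the logarithm of the ratio has positive $\mu$-integral;
\item[(III)] every nonzero subspace of $V^{\wedge d}$ with a finite orbit meets $W^{\wedge d}$ nontrivially.
\end{itemize}
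Their theorem is contained in Theorem~\ref{thm:main}, because of the following.

\begin{prop}\label{prop:implies}
Conditions \textup{(I)--(III)} imply \textup{(H1)} and \textup{(H2)}.
\end{prop}

Condition (H2) is the uniform expansion on Grassmannians of \cite{PS}, where it is also derived from (I)--(III).

\begin{remark}
The restriction to pure vectors matters. The Cartan $3$-form of $V$ gives a $G$-fixed line in $V^{\wedge3}$, which lies in every $F_b^3$. So (I) and (III), read literally, are incompatible when $\dim G>3$. One can repair this by imposing them on the quotient of $V^{\wedge d}$ by its $G^\circ$-fixed vectors. Our proof of Proposition~\ref{prop:implies} covers that reading too, since by simplicity no nonzero pure vector is fixed. In the main example we check (H1) and (H2) directly.
\end{remark}

Besides textbook probability and ergodic theory, the proof of Theorem~\ref{thm:main} uses two results.

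\begin{thm}[{Ratner, \cite[Theorem~1]{Ratner}}]\label{thm:ratner}
If $\ad w$ is nilpotent, then every ergodic $\exp(\R w)$-invariant probability measure on $X$ is carried by a single closed orbit of its stabilizer in $G$.
\end{thm}

\begin{thm}[{Zassenhaus, see \cite[Theorem~8.16]{Rag}}]\label{thm:zass}
There is an open neighborhood of $1$ in $G$ whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.
\end{thm}

\section{Random matrix products}\label{sec:products}

In this section we prove Proposition~\ref{prop:implies} and a uniform version of (H1). Extend the inner product of $W$ to $V$, and put
\[
R_n(b)=e^{-\theta(g_n(b))}\Ad(g_n(b)),\qquad W[s,s']=\{w\in W:s\le\|w\|\le s'\}.
\]

\begin{prop}\label{prop:uniform}
Under \textup{(H1)} there are $c\in(0,1)$, numbers $\vre_n\to0$, and finitely many Borel sets $B_i\subseteq B$ with $\beta(B_i)>3/4$, with the following property. For each unit vector $v\in V$ there is an $i$ such that
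\[
\dist\big(R_n(b)v,\,W[c,1/c]\big)\le\vre_n\qquad\text{for all }b\in B_i\text{ and all }n.
\]
\end{prop}

\begin{proof}
By (H1), applied to a basis, and Egorov's theorem, there are a set $B_0$ of measure greater than $3/4$, a constant $C_0>1$ and numbers $\vre_n\to0$ such that $\|\pi_b\|\le C_0$ and $\|R_n(b)-R_n(b)\pi_b\|\le\vre_n$ on $B_0$. For each unit vector $v$, choose $c_v>0$ so that $\{b\in B_0:\|\pi_bv\|\ge2c_v\}$ still has measure greater than $3/4$. On this set, $c_v\le\|\pi_bv'\|\le C_0$ for all unit vectors $v'$ with $\|v'-v\|<c_v/C_0$. Finitely many of these balls cover the unit sphere. The claim follows because $R_n(b)$ restricts to an isometry of $W$.
\end{proof}

The next lemma is a classical argument of Furstenberg (cf.\ \cite{Fur}).

\begin{lem}\label{lem:finite}
Let $\Gamma$ act linearly and continuously on a finite-dimensional space, and let $F_b$ be a measurable family of subspaces with $b_1F_b=F_{Tb}$ almost surely. Suppose some nonzero vector lies in $F_b$ with positive probability. Then some nonzero subspace with a finite $\Gamma$-orbit lies in $F_b$ with positive probability.
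\end{lem}

\begin{proof}
The function $q(L)=\beta\{b:L\subseteq F_b\}$ satisfies $q(L)=\int q(gL)\dee\mu(g)$. Let $k\ge1$ be the largest dimension of a subspace with $q(L)>0$. For distinct $k$-dimensional subspaces $L,L'$ we have $q(L+L')=0$, so $\sum_{\dim L=k}q(L)\le1$. Hence the maximum of $q$ in dimension $k$ is attained, on a finite set $\mathcal L$. If $L\in\mathcal L$, then $gL\in\mathcal L$ for $\mu$-a.e.\ $g$, and by continuity for all $g\in E$. So $\Gamma$ permutes $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:implies}]
By (I) and (III), no nonzero subspace with a finite orbit lies in $F_b^d$ with positive probability. By Lemma~\ref{lem:finite}, each nonzero vector is almost surely outside $F_b^d$. Let $W=W^{\wedge1}$. Its nonzero vectors grow at the rate $\int\theta\dee\mu>0$ and lie outside $F_b^1$, so this rate is the top exponent of $V$. This gives (H2). It also gives (H1), with $\pi_b$ the projection onto $W$ along $F_b^1$.
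\end{proof}

\section{Shuffling the past}\label{sec:shuffle}

In this section we assume (H1), and $\nu$ is a stationary probability measure on $X$ without atoms. We give $X$ the metric induced by the right-invariant Riemannian metric on $G$, so that $\dist(\exp(v)x,x)\le\|v\|$. Different components are at infinite distance.

Let $K$ be the orthogonal group of $W$, with its Haar measure $m_K$ and a bi-invariant metric. The map $\kappa(g)=e^{-\theta(g)}\Ad(g)|_W$ is a homomorphism $\Gamma\to K$. On $Z=X\times K$ put
\[
g(x,k)=(gx,\kappa(g)k),\qquad\tau_w(x,k)=(\exp(kw)x,k)\qquad(g\in\Gamma,\ w\in W).
\]
Then $\nu\otimes m_K$ is stationary, $t\mapsto\tau_{tw}$ is a flow, and
\begin{equation}\label{eq:commute}
g\tau_w=\tau_{e^{\theta(g)}w}\,g .
\end{equation}

Let $\Omega=B\times Z$, with $\tau_w$ acting on the second factor. We view $\omega=(b,z)=(b,x,k)$ as a trajectory which has arrived at $z$ and whose most recent step was $b_1$. Its position $n$ steps ago was
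\[
z_n=(x_n,k_n)=h_n(b)^{-1}z,\qquad\text{where }h_n(b)=b_1\cdots b_n .
\]
Let $\PP$ be the probability measure on $\Omega$ under which, for every $n$, the variables $b_1,\dots,b_n,z_n$ are independent with laws $\mu,\dots,\mu,\nu\otimes m_K$. These requirements are consistent by stationarity, so $\PP$ exists by Kolmogorov's extension theorem.

The symmetric group $\Sym_n$ acts on $B$ by permuting the first $n$ letters. It acts on $\Omega$ by
\[
\sigma(b,z)=\big(\sigma b,\ h_n(\sigma b)h_n(b)^{-1}z\big).
\]
For every $N\ge n$, this map permutes $b_1,\dots,b_N$ and leaves $z_N$ unchanged. So the actions are compatible as $n$ grows, and they preserve $\PP$. Since $\theta$ is a homomorphism to $\R$, we have $\theta(h_n(\sigma b))=\theta(h_n(b))$. By \eqref{eq:commute}, \emph{every $\sigma$ commutes with every $\tau_w$}.

Consider the averages
\[
\eta^n_\omega=\frac1{n!}\sum_{\sigma\in\Sym_n}\delta_{\sigma\omega}.
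\]
For a bounded Borel function $f$, the function $\omega\mapsto\eta^n_\omega(f)$ is the conditional expectation of $f$ given the $\Sym_n$-invariant sets. By the reverse martingale theorem it converges almost everywhere, to a function with the same integral as $f$. Applying this to a countable dense subset of $C_c(\Omega)$, we see that the Borel set $\Omega_0$ on which $\eta_\omega^n$ converges weakly to a probability measure $\eta_\omega$ is conull, and that $\PP=\int\eta_\omega\dee\PP(\omega)$. The set $\Omega_0$ is invariant under all $\sigma$ and $\tau_w$, and at \emph{every} point of it
\begin{equation}\label{eq:eta}
\eta_{\sigma\omega}=\eta_\omega,\qquad\eta_{\tau_w\omega}=(\tau_w)_*\eta_\omega .
\end{equation}
The main result of this section is the following.

\begin{prop}\label{prop:invariance}
For $\PP$-a.e.\ $\omega$ there is a unit vector $w\in W$ such that $\eta_\omega$ is invariant under the flow $(\tau_{tw})_{t\in\R}$.
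\end{prop}

We first find pairs of trajectories whose distance, at some remote time, is comparable to the reciprocal of the expansion since that time. Let $C=\max_{g\in E}e^{\theta(g)}\|\Ad(g)^{-1}\|$, so that $C\ge1$.

\begin{lem}\label{lem:pairs}
Let $\Xi\subseteq\Omega$ have positive measure, and let $r>0$ and $j\in\N$. There are $n\ge j$, $v\in V$, and points $\omega=(b,x,k)$ and $\omega'=(b',x',k')$ of $\Xi$ with the same first $n$ letters, such that
\[
x'_n=\exp(v)x_n\qquad\text{and}\qquad r\le e^{\theta(h_n(b))}\|v\|\le Cr .
\]
\end{lem}

\begin{proof}
After shrinking $\Xi$, we may assume that any two of its points satisfy $x'=\exp(v_0)x$ for some $v_0$ with $\|v_0\|<rC^{-j}$.

Given $N$, sample $\omega$ and $\omega'$, each with law $\PP$, so that they share their first $N$ letters and are conditionally independent given these letters. By Cauchy--Schwarz, both lie in $\Xi$ with probability at least $\PP(\Xi)^2$. The pair $(x_N,x_N')$ has law $\nu\otimes\nu$, which does not depend on $N$ and gives no mass to the diagonal. Since $\theta(h_N(b))\to\infty$ in probability, the inequality
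\[
e^{\theta(h_N(b))}\dist(x_N,x'_N)\ge r
\]
holds with probability tending to $1$. So for some $N$ it holds for a pair of points of $\Xi$ sharing their first $N$ letters. Fix such a pair.

For $0\le n\le N$ put $v_n=\Ad(h_n(b))^{-1}v_0$ and $D_n=e^{\theta(h_n(b))}\|v_n\|$. Then $x'_n=\exp(v_n)x_n$, and
\[
D_0<rC^{-j},\qquad D_{n+1}\le CD_n,\qquad D_N\ge r .
\]
Take the first $n$ with $D_n\ge r$, and $v=v_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
Let $c,\vre_n,B_i$ be as in Proposition~\ref{prop:uniform}. Fix $r>0$ and put $W_r=W[cr,Cr/c]$. Let $\Omega_1$ be the set of $\omega\in\Omega_0$ for which no $\tau_w$ with $w\in W_r$ preserves $\eta_\omega$. It is invariant under permutations, and it is Borel because $W_r$ is compact.

It is enough to show that $\PP(\Omega_1)=0$. Indeed, letting $r\to0$ along a sequence then shows that almost every $\eta_\omega$ is preserved by maps $\tau_{w_m}$ with $0\neq w_m\to0$. If $w$ is a limit point of $w_m/\|w_m\|$, then each $tw$ is a limit of integer multiples of the $w_m$, so $\tau_{tw}$ preserves $\eta_\omega$.

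Suppose that $\PP(\Omega_1)>0$. By Lusin's theorem there is a compact set $L\subseteq\Omega_1$, with $\PP(L)>\frac34\PP(\Omega_1)$, on which $\omega\mapsto\eta_\omega$ is continuous. The function $\lim_n\eta_\omega^n(L)$ vanishes outside $\Omega_1$ and has integral $\PP(L)$, so it exceeds $3/4$ on a set of positive measure. By the Hewitt--Savage zero--one law \cite{HS}, $\eta^n_\omega(B_i\times Z)\to\beta(B_i)$ almost everywhere. Hence there are $n_0$ and a set $\Omega_2\subseteq\Omega_1$ of positive measure such that
\begin{equation}\label{eq:most}
\eta^n_\omega(L)>\tfrac34\quad\text{and}\quad\eta_\omega^n(B_i\times Z)>\tfrac34
\qquad(\omega\in\Omega_2,\ n\ge n_0,\ \text{all }i).
\end{equation}

Fix a metric for the weak topology on probability measures on $\Omega$. For $j\ge n_0$, choose a set $\Xi\subseteq\Omega_2$ of positive measure on which both $k$ and $\eta_\omega$ vary by less than $1/j$. Lemma~\ref{lem:pairs} gives $\omega,\omega'\in\Xi$, $n\ge j$ and $v$. Let $B_i$ be the set attached to $v/\|v\|$, and let $\iota\in\Sym_n$ be the order-reversing permutation. By \eqref{eq:most}, each of the conditions
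\[
\sigma\omega\in L,\qquad\sigma\omega'\in L,\qquad\iota\sigma b\in B_i
\]
fails for less than a quarter of the $\sigma\in\Sym_n$. Choose $\sigma$ satisfying all three, and put $\zeta_j=\sigma\omega$ and $\zeta_j'=\sigma\omega'$.

The points $\zeta_j$ and $\zeta'_j$ share their first $j$ letters, and their $K$-coordinates are within $1/j$ of each other. By \eqref{eq:eta}, so are $\eta_{\zeta_j}$ and $\eta_{\zeta'_j}$. Their $X$-coordinates are $h_n(\sigma b)x_n$ and $h_n(\sigma b)x'_n$. As $h_n(\sigma b)=g_n(\iota\sigma b)$, the second is obtained from the first by applying $\exp(w_j)$, where
\[
w_j=\Ad(h_n(\sigma b))v=e^{\theta(h_n(b))}R_n(\iota\sigma b)v .
\]
By Proposition~\ref{prop:uniform}, $\dist(w_j,W_r)\le Cr\vre_n$, which tends to $0$ as $j\to\infty$.

Pass to a subsequence along which $\zeta_j$ tends to some $\zeta\in L$ and $w_j$ converges. Since $W_r$ is $K$-invariant, $\zeta'_j\to\tau_w\zeta$ for some $w\in W_r$, and $\tau_w\zeta\in L$. Now \eqref{eq:eta} and continuity on $L$ give
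\[
(\tau_w)_*\eta_\zeta=\eta_{\tau_w\zeta}=\lim_j\eta_{\zeta'_j}=\lim_j\eta_{\zeta_j}=\eta_\zeta .
\]
This contradicts $\zeta\in\Omega_1$.
\end{proof}

\section{Uniqueness of the stationary measure}\label{sec:unique}

Hypothesis (H2) enters only through the next lemma, which we use twice. By convention $V^{\wedge0}=\R$, with the trivial action.

\begin{lem}\label{lem:volume}
Assume \textup{(H2)}. Let $\lambda$ be a stationary probability measure on a Borel $\Gamma$-space $Y$. Suppose that to each $y$ there is measurably assigned a nonzero pure vector $p(y)\in V^{\wedge d(y)}$, defined up to sign, such that
\[
p(gy)=\pm e^{s(g,y)}\rho_{d(y)}(g)p(y)\qquad(g\in E),
\]
where $s$ is bounded on $E\times Y$. If $\iint s\dee\mu\dee\lambda\ge0$, then $d(y)\in\{0,\dim G\}$ for $\lambda$-a.e.\ $y$.
\end{lem}

\begin{proof}
The map $(b,y)\mapsto(Tb,b_1y)$ preserves $\beta\otimes\lambda$. The Birkhoff averages of $s(b_1,y)$ converge almost everywhere to a function $\bar s$ with nonnegative integral. The $n$th average equals
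\[
\tfrac1n\log\|p(g_n(b)y)\|-\tfrac1n\log\|\rho_{d(y)}(g_n(b))p(y)\| .
\]
The first term tends to $0$ in probability, because $g_n(b)y$ has law $\lambda$. Hence $\bar s=0$ almost everywhere on the set where $d(y)\in\{0,\dim G\}$, as $G$ is unimodular. By (H2), $\bar s<0$ almost everywhere on the complement, which must therefore be null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\nu$ be a stationary probability measure. If it had atoms, those of largest mass would form a finite set, which is $\Gamma$-invariant by the maximum principle used in Lemma~\ref{lem:finite}. A finite index subgroup of $\Gamma$ would then fix a point of $X$, contrary to assumption. So \S\ref{sec:shuffle} applies.

Let $Y$ be the product of $X$ with the unit sphere of $W$. It carries the action $g(x,w)=(gx,\kappa(g)w)$ and the flow $\psi_t(x,w)=(\exp(tw)x,w)$, and $g\psi_t=\psi_{e^{\theta(g)}t}\,g$. The set of $\psi$-invariant probability measures on $Y$ which project to $\nu$ is convex, compact, and preserved by convolution with $\mu$. It is also nonempty. Indeed, the vector $w=w(\omega)$ of Proposition~\ref{prop:invariance} can be chosen measurably, since invariance is a closed condition on $(\eta_\omega,w)$ and the sphere is compact. Push $\eta_\omega$ forward by $(b,x,k)\mapsto(x,kw(\omega))$, and integrate over $\omega$. By taking a limit of Ces\`aro averages of convolutions, we obtain a \emph{stationary} measure $\lambda$ in this set.

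Let $Y_0$ be the set of $y=(x,w)$ for which
\[
\nu_y=\lim_{S\to\infty}\frac1S\int_0^S\delta_{\exp(tw)x}\dee t
\]
exists and is an ergodic probability measure for $\exp(\R w)$. It is a $\Gamma$-invariant Borel set, and $\nu_{gy}=g_*\nu_y$. By ergodic decomposition for $\psi$, we have $\lambda(Y_0)=1$ and $\nu=\int\nu_y\dee\lambda(y)$.

If $\theta(g)>0$ and $w\in W$, then $\Ad(g^{-n})w\to0$. So $\ad w$ has conjugates tending to $0$, and is nilpotent. By Theorem~\ref{thm:ratner}, $\nu_y$ is the invariant probability measure on a closed orbit of its stabilizer $H_y$. This group has dimension $d(y)\ge1$, and is unimodular because it contains a lattice.

Identify each tangent space of $X$ with $V$ through the action, so that the derivative of $g$ is $\Ad(g)$. Every tangent space of the orbit is then $\Lie(H_y)$, and by unimodularity $\nu_y$ is given by a constant density. Let $\pm p(y)\in\bigwedge^{d(y)}\Lie(H_y)$ be the vector of volume one for this density. Then $p(gy)=\pm\rho_{d(y)}(g)p(y)$. The map $p$ is measurable: $\Lie(H_y)$ consists of the $v$ such that $\exp(\R v)$ preserves $\nu_y$, and $\|p(y)\|$ is determined by the asymptotic $\nu_y$-measure of small balls centered on the orbit.

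Lemma~\ref{lem:volume}, with $s=0$, gives $d(y)=\dim G$ almost everywhere. So $\nu$ is $G^\circ$-invariant, and is a multiple of $m_X$ on each component of $X$. By the maximum principle, the components of largest $\nu$-measure form a $\Gamma$-invariant set. By transitivity all components have the same measure, and $\nu=m_X$.
\end{proof}

\section{Escape of mass}\label{sec:escape}

We compactify $X$ and apply Lemma~\ref{lem:volume} to the boundary. Showing that a boundary is repelling from the exponents of its stationary measures is a familiar device (cf.\ \cite{FK,Benaim}). For another use of random walks on spaces of subgroups, see \cite{GLM}.

Fix a nonnegative $\varphi\in C_c(G)$ with $\varphi(1)=1$. Let $\HH$ be the set of left Haar measures $\xi$ of closed subgroups of $G$, viewed as Radon measures on $G$ and normalized by $\xi(\varphi)=1$. We give $\HH$ the vague topology and write $H_\xi=\supp\xi$. The following is classical \cite[Ch.~VIII, \S5]{Bourbaki}.

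\begin{lem}\label{lem:haar}
The space $\HH$ is compact and metrizable. If $\xi_j\to\xi$ in $\HH$, then $H_\xi$ is the set of limits of convergent sequences $h_j\in H_{\xi_j}$.
\end{lem}

\begin{proof}
Choose an open set $O\ni1$ with $\varphi\ge1/2$ on $O^{-1}O$. If $\xi\in\HH$ and $h\in H_\xi\cap gO$, then $\xi(gO)=\xi(h^{-1}gO)\le\xi(O^{-1}O)\le2$. So the measures in $\HH$ are uniformly bounded on each compact set, and their vague closure is compact and metrizable.

Let $\xi$ be the limit of a sequence $\xi_j\in\HH$, and let $H$ be the closed group of left translations preserving $\xi$. Then $\xi(\varphi)=1$. Each point of $\supp\xi$ is a limit of elements $h_j\in H_{\xi_j}$, and each such limit belongs to $H$. So $\supp\xi$ is a nonempty $H$-invariant subset of $H$. It therefore equals $H$, and $\xi$ is a left Haar measure of $H$.
\end{proof}

For $g\in G$ and $\xi\in\HH$ put
\[
s(g,\xi)=\log\int\varphi(ghg^{-1})\dee\xi(h),
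\]
and let $g\xi$ be $e^{-s(g,\xi)}$ times the image of $\xi$ under $h\mapsto ghg^{-1}$. The function $s$ and this action on $\HH$ are continuous. Let $d=\dim H_\xi$, and let $\pm p(\xi)\in\bigwedge^d\Lie(H_\xi)$ be the vector of volume one for the density of $\xi$ at the identity. For $d=0$ this means $p(\xi)=1/\xi(\{1\})$. As in \S\ref{sec:unique}, $p$ is measurable, and
\begin{equation}\label{eq:p}
p(g\xi)=\pm e^{s(g,\xi)}\rho_d(g)p(\xi).
\end{equation}

For $x\in X$, let $\Lambda_x$ be its stabilizer in $G$, and put
\[
F(x)=\sum_{\gamma\in\Lambda_x}\varphi(\gamma)\ge1,\qquad\xi_x=\frac1{F(x)}\sum_{\gamma\in\Lambda_x}\delta_\gamma\in\HH .
\]
Then $\xi_{gx}=g\xi_x$ and
\begin{equation}\label{eq:F}
s(g,\xi_x)=\log F(gx)-\log F(x).
\end{equation}
Let $\bar X$ be the closure of $\{(x,\xi_x):x\in X\}$ in $(X\cup\{\infty\})\times\HH$. It is a compact metrizable $G$-space, and we regard $s$ and $p$ as defined on it.

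\begin{lem}\label{lem:boundary}
If $(\infty,\xi)\in\bar X$, then $0<\dim H_\xi<\dim G$.
\end{lem}

\begin{proof}
Let $x_j\to\infty$ with $\xi_{x_j}\to\xi$. Since $X$ has finite volume, the injectivity radius at $x_j$ tends to $0$. So $\Lambda_{x_j}$ contains elements $\exp(v_j)$ with $0\ne v_j\to0$. Along a subsequence $v_j/\|v_j\|\to v$. Taking powers, we get $\exp(\R v)\subseteq H_\xi$ from Lemma~\ref{lem:haar}.

Let $O$ be the neighborhood in Theorem~\ref{thm:zass}. Any iterated commutator of $\dim G+1$ elements of $\Lambda_{x_j}\cap O$ is trivial. By Lemma~\ref{lem:haar}, the same holds for $H_\xi\cap O$. So $\Lie(H_\xi)$ is nilpotent, and cannot equal $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $y_n=g_n(b)(x,\xi_x)\in\bar X$. We begin as in Breiman's law of large numbers \cite{Breiman}. For $f\in C(E\times\bar X)$, the variables
\[
f(b_{n+1},y_n)-\int f(g,y_n)\dee\mu(g)
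\]
are bounded martingale differences, so their averages tend to $0$ almost surely. By separability, for $\beta$-a.e.\ $b$ this holds for all $f$. Fix such a $b$, and let $\lambda$ be the limit of $\frac1N\sum_{n<N}\delta_{y_n}$ along a subsequence $(N_j)$.

Taking $f(g,y)=f_0(gy)$ with $f_0\in C(\bar X)$ shows that $\lambda$ is stationary. Taking $f=s$, and using \eqref{eq:F} and $F\geq1$, gives
\[
\iint s\dee\mu\dee\lambda=\lim_j\frac{\log F(g_{N_j}(b)x)-\log F(x)}{N_j}\ge0 .
\]
By \eqref{eq:p} and Lemmas~\ref{lem:volume} and \ref{lem:boundary}, $\lambda$ gives no mass to $\{\infty\}\times\HH$. Its first marginal is thus a stationary probability measure on $X$, which equals $m_X$ by (i). As $\bar X$ is compact and the convergent subsequence was arbitrary, (ii) follows.
\end{proof}

\section{The main example}\label{sec:example}

Fix $M,N\ge1$. Let $G$ be $\PGL_{M+N}(\R)$ or $\SL_{M+N}(\R)$, and let $\Lambda$ be $\PGL_{M+N}(\Z)$ or $\SL_{M+N}(\Z)$ respectively. In both cases $X$ is the space of unimodular lattices, which is connected. Let $\MM$ be the space of real $M\times N$ matrices, and put
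\[
a_t=\begin{bmatrix}e^{t/M}I_M&0\\0&e^{-t/N}I_N\end{bmatrix},\qquad
u_\alpha=\begin{bmatrix}I_M&-\alpha\\0&I_N\end{bmatrix}\qquad(t\in\R,\ \alpha\in\MM).
\]
Call these two groups $A$ and $U$. Let $K_0\subseteq G$ be the group of block diagonal elements whose blocks are orthogonal for given inner products on $\R^M$ and $\R^N$. Let $P=AK_0U$, and define the homomorphism $t:P\to\R$ by $g\in a_{t(g)}K_0U$. The group $P$ acts on $\MM$ by
\[
\begin{bmatrix}g_{11}&g_{12}\\0&g_{22}\end{bmatrix}\cdot\alpha=(g_{11}\alpha+g_{12})g_{22}^{-1}.
\]
Here $g$ acts as a similarity of ratio $e^{\theta(g)}$, with $\theta=(\frac1M+\frac1N)t$. The element $u_\alpha$ acts as translation by $-\alpha$, and the stabilizer of $0$ is $AK_0$.

\begin{thm}\label{thm:example}
Suppose that $E\subseteq P$, that $\bar t=\int t\dee\mu>0$, and that $\Gamma$ preserves no proper affine subspace of $\MM$. Then all hypotheses of Theorem~\ref{thm:main} hold.
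\end{thm}

We keep these assumptions for the rest of the section. Write $t_n=t(g_n(b))$, so that $t_n/n\to\bar t$ almost surely. The increments of $g_n(b)^{-1}\cdot0$ then decay exponentially, so
\[
\alpha(b)=\lim_n g_n(b)^{-1}\cdot0
\]
exists, and $\alpha(Tb)=b_1\cdot\alpha(b)$. Hence $u_{\alpha(T^nb)}g_n(b)u_{\alpha(b)}^{-1}$ fixes $0$. This gives the basic identity of \cite{SW}:
\begin{equation}\label{eq:identity}
u_{\alpha(T^nb)}\,g_n(b)\in K_0\,a_{t_n}u_{\alpha(b)} .
\end{equation}
The next lemma is known; see \cite{BHZ2} for a quantitative version.

\begin{lem}\label{lem:poly}
If $f$ is a nonzero polynomial on $\MM$, then $f(\alpha(b))\ne0$ almost surely.
\end{lem}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:finite} to the polynomials of degree at most $\deg f$, with $F_b$ the space of those vanishing at $\alpha(b)$. We get a nonzero space of polynomials which has a common zero and a finite orbit. The union $\Sigma$ of the zero sets of the spaces in this orbit is a nonempty, proper, $\Gamma$-invariant algebraic subset of $\MM$.

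Call $\alpha$ a \emph{vertex} if all dilations with center $\alpha$ and positive ratio preserve $\Sigma$. The vertices form a $\Gamma$-invariant subset of $\Sigma$. If $\alpha$ and $\alpha'$ are vertices, composing dilations shows that $\Sigma$ is invariant under translation by $\R(\alpha-\alpha')$, so the line through them consists of vertices. Thus, if a vertex exists, the vertices form a proper invariant affine subspace, contrary to assumption.

But the fixed point of any contraction $g\in\Gamma$ is a vertex. Take it as the origin, and write $g=rO$ with $r<1$ and $O$ orthogonal. Let $q$ be a polynomial vanishing on $\Sigma$, and $q_j$ its homogeneous part of lowest degree $j$. Letting $n\to\infty$ with $O^n\to I$, we get $q_j(\alpha)=\lim r^{-jn}q(g^n\cdot\alpha)=0$ for $\alpha\in\Sigma$. By induction all homogeneous parts of $q$ vanish on $\Sigma$, so $\Sigma$ is a cone.
\end{proof}

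\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $0<d<\dim G$, write $V^{\wedge d}=V^{\wedge d}_{>0}\oplus V^{\wedge d}_{\le0}$ according to the sign of the weight of $a_t$. Let $p\neq0$ be pure. We claim that $\rho_d(U)p\not\subseteq V^{\wedge d}_{\le0}$.

Suppose otherwise. The block lower triangular group $Q$ preserves $V^{\wedge d}_{\le0}$, and $QU$ contains a neighborhood of $1$. By analyticity, the span of $\rho_d(G^\circ)p$ lies in $V^{\wedge d}_{\le0}$. The simple group $G^\circ$ acts on this span with determinant one, so all weights of $a_t$ on it are zero. Then $A$, and hence $G^\circ$, acts trivially on it. So $p$ represents a nonzero proper ideal of $V$, which is impossible.

By the claim and Lemma~\ref{lem:poly}, the $V^{\wedge d}_{>0}$-component of $\rho_d(u_{\alpha(b)})p$ is almost surely nonzero. Next, for $\ell(b)=\log(1+\|\alpha(b)\|)$ the function $\ell\circ T-\ell$ is bounded. So $\ell(T^nb)/n$ converges almost surely by Birkhoff's theorem, and the limit is $0$ because this is the limit in probability. By \eqref{eq:identity}, almost surely
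\begin{equation}\label{eq:growth}
\|\rho_d(g_n(b))q\|=e^{o(n)}\|\rho_d(a_{t_n}u_{\alpha(b)})q\|\qquad\text{for all }q\in V^{\wedge d}.
\end{equation}
This proves (H2).

For (H1), take $W=\Lie(U)=V_{>0}$, on which $g\in P$ acts as a similarity of ratio $e^{\theta(g)}$. Let $\pi_bv$ be the $W$-component of $\Ad(u_{\alpha(b)})v$. We have just seen that it is almost surely nonzero if $v\ne0$. As $U$ acts trivially on $W$, we have $\Ad(u_{\alpha(b)})(v-\pi_bv)\in V_{\le0}$. So \eqref{eq:growth} gives $\|\Ad(g_n(b))(v-\pi_bv)\|\le e^{o(n)}$, and (H1) follows.

Finally, let $g\in\Gamma$ be a contraction of $\MM$, and let $h\in\Gamma$ move its fixed point $\alpha_0$. The elements $g^nhg^{-n}$, $n\ge0$, all have the same value of $t$, and send $\alpha_0$ to a bounded sequence of distinct points. They therefore form an infinite bounded subset of $\Gamma$. So no finite index subgroup of $\Gamma$ is discrete.
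\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Take $M=d$ and $N=1$. Then $t(h_i)>0$ and $h_i\cdot\alpha=c_i^{d+1}O_i\alpha+c_i^d\mathbf y_i$. An invariant affine subspace contains the fixed point $0$ of the contraction $h_1^{-1}$. It then contains every $c_i^d\mathbf y_i$, so it is $\R^d$. Apply Theorems~\ref{thm:example} and \ref{thm:main}.
\end{proof}

\part{Diophantine approximation on fractals}\label{part2}

\section{Main result -- Self-similar measures}\label{sec:IFS}

We keep the notation of \S\ref{sec:example}, with $G=\PGL_{M+N}(\R)$, and let $x_0\in X$ be the identity coset. A matrix $\alpha\in\MM$ is \emph{of generic type} if $(a_su_\alpha x_0)_{s\ge0}$ is equidistributed for $m_X$. Such a matrix is not badly approximable, because badly approximable matrices have bounded trajectories \cite[Theorem~2.20]{Dani}.

The elements of $P$ act on $\MM$ as the algebraic similarities of \cite{SW}; for $N=1$ these are all the similarities of $\R^M$. The map $b\mapsto\alpha(b)$ is the coding map of the system $(g^{-1})_{g\in E}$, and $\bar t>0$ says that this system contracts on average. So the following is \cite[Theorem~8.11]{SW}.

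\begin{thm}\label{thm:generic}
Under the hypotheses of Theorem~\ref{thm:example}, $\alpha(b)$ is of generic type for $\beta$-a.e.\ $b$.
\end{thm}

\begin{proof}
Let $f\in C_c(X)$ be $K_0$-invariant. Put $x_n=g_n(b)x_0$ and
\[
\Phi(x,b)=\int_0^{t(b_1)}f(a_su_{\alpha(b)}x)\dee s,
\]
where the integral is oriented. Since $K_0$ commutes with $A$, \eqref{eq:identity} gives
\begin{equation}\label{eq:sum}
\frac1n\sum_{i<n}\Phi(x_i,T^ib)=\frac1n\int_0^{t_n}f(a_su_{\alpha(b)}x_0)\dee s .
\end{equation}
Define $\Phi_j$ like $\Phi$, with $g_j(b)^{-1}\cdot0$ in place of $\alpha(b)$. The function $\bar\Phi_j(x)=\int\Phi_j(x,b)\dee\beta(b)$ belongs to $C_c(X)$ and has integral $\bar t\,m_X(f)$. As $i$ runs through a residue class modulo $j$, the variables $\Phi_j(x_i,T^ib)-\bar\Phi_j(x_i)$ are bounded martingale differences. So by Theorems~\ref{thm:example} and \ref{thm:main}(ii), the averages of $\Phi_j(x_i,T^ib)$ tend almost surely to $\bar t\,m_X(f)$.

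The errors $e_j(b)=\sup_x|\Phi(x,b)-\Phi_j(x,b)|$ are uniformly bounded, and tend to $0$ almost surely because $f$ is uniformly continuous. By Birkhoff's theorem, the averages of $e_j(T^ib)$ tend to $\int e_j\dee\beta$, which is small for large $j$. Hence \eqref{eq:sum} tends to $\bar t\,m_X(f)$. Since $t_n/n\to\bar t>0$, we conclude that
\[
\frac1S\int_0^Sf(a_su_{\alpha(b)}x_0)\dee s\to m_X(f)\qquad(S\to\infty).
\]
By separability, for almost every $b$ this holds for all $K_0$-invariant $f\in C_c(X)$.

Fix such a $b$, and let $\lambda$ be a weak-$*$ limit of the measures $\frac1S\int_0^S\delta_{a_su_{\alpha(b)}x_0}\dee s$ as $S\to\infty$. We have shown that $\int_{K_0}k_*\lambda\dee k=m_X$. So each $k_*\lambda$ is an $A$-invariant probability measure. By Moore's theorem \cite{Moore}, $m_X$ is ergodic for $A$, and is thus extremal among such measures. Therefore $k_*\lambda=m_X$ for almost every $k$, and $\lambda=m_X$.
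\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
Let the similarities be $\phi_e$, with ratios $r_e$, and let $\delta=\dim_H\KK$. Take $M=d$, $N=1$ and $\mu=\sum_er_e^{\delta}\,\delta_{\phi_e^{-1}}$. By \cite[\S5.3]{Hutchinson}, the open set condition implies that $\mu$ is a probability measure and that the law of $\alpha(b)$ is the normalized Hausdorff measure on $\KK$. Apply Theorem~\ref{thm:generic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benaim} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.

\bibitem{BHZ1} T. B\'enard, W. He, and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.

\bibitem{BHZ2} T. B\'enard, W. He, and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. \textbf{174} (2011), 1111--1162.

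\bibitem{Bourbaki} N. Bourbaki, \emph{Int\'egration, Chapitres 7 et 8}, Hermann, 1963.

\bibitem{Breiman} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. \textbf{31} (1960), 801--803.

\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{EFS} M. Einsiedler, L. Fishman, and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. \textbf{21} (2011), 14--35.

\bibitem{EL} A. Eskin and E. Lindenstrauss, \emph{Random walks on locally homogeneous spaces}, preprint.

\bibitem{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, Random walks and geometry, de Gruyter, 2004, 431--444.

\bibitem{FV} J. Frisch and I. Vigdorovich, \emph{Stationary measures on compact abelian groups}, arXiv:2612.45462.

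\bibitem{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. \textbf{46} (1983), 12--32.

\bibitem{GLM} T. Gelander, A. Levit, and G. Margulis, \emph{Effective discreteness radius of stabilizers for stationary actions}, Michigan Math. J. \textbf{72} (2022), 389--438.

\bibitem{HS} E. Hewitt and L. J. Savage, \emph{Symmetric measures on Cartesian products}, Trans. Amer. Math. Soc. \textbf{80} (1955), 470--501.

\bibitem{Hutchinson} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Moore} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{PS} R. Prohaska and C. Sert, \emph{Markov random walks on homogeneous spaces and Diophantine approximation on fractals}, arXiv:1907.08090.

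\bibitem{PSS} R. Prohaska, C. Sert, and R. Shi, \emph{Expanding measures: Random walks and rigidity on homogeneous spaces}, arXiv:2104.09546.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Ratner} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. \textbf{134} (1991), 545--607.

\bibitem{SW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. \textbf{216} (2019), 337--394. Statements and numbering are quoted from arXiv:1611.05899.

\end{thebibliography}
\end{document}
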